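\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fh}{{\mathfrak h}}
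\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{A variant of the Zilber--Pink conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghioca, Hu, Scanlon and Zannier deduced from the Bombieri--Lang conjecture a Mordell--Lang theorem for finitely generated subgroups $\Gamma$ of $\Ga\times A$, where $A$ is an abelian variety over $\Qbar$. We prove its Zilber--Pink strengthening, in which points of $\Gamma$ are replaced by $\Gamma$-translates of arbitrary algebraic subgroups. The result holds for subvarieties of any dimension in any extension of $A$ by $\Ga$, and the Bombieri--Lang conjecture is not needed. We use the recent Zilber--Pink theorem for abelian varieties. For points of bounded degree, a case which contains the Mordell--Lang statement, we do not need that theorem either.
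\end{abstract}

\maketitle

\section{Introduction}

\noindent
Varieties and algebraic groups are defined over $\Qbar$ unless another field is named. Subvarieties are closed, and algebraic subgroups need not be connected. An \emph{additive extension} of an abelian variety $A$ is a commutative algebraic group $G$ with an exact sequence
\[
0\longrightarrow\Ga\longrightarrow G\stackrel{\pi}{\longrightarrow}A\longrightarrow0 .
\]

By Faltings' theorem \cite{Fal94}, the points of a finitely generated group $\Gamma\le A(\Qbar)$ on a subvariety of $A$ form finitely many cosets. Ghioca, Hu, Scanlon and Zannier \cite{GHSZ} observed that this fails in $\Ga^2$ and in $\Ga\times{\mathbb G}_m$. Among connected commutative groups that are not semiabelian, this leaves only the additive extensions. Their main theorem is the Mordell--Lang statement for $\Ga\times A$, under the Bombieri--Lang conjecture. They also treated, unconditionally, additive extensions of elliptic curves and a function field case. Morrow and Vojta \cite{MV} later obtained geometric and complex analytic counterparts. The statement for torsion points is due to Hindry \cite{Hin}.

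The conjectures of Zilber \cite{Zil} and Pink \cite{Pin} for semiabelian varieties suggest a much stronger statement. A \emph{$\Gamma$-coset} of $G$ is a set $\gamma+J$, where $\gamma\in\Gamma$ and $J$ is an algebraic subgroup; it is \emph{proper} if $J\ne G$. For an irreducible subvariety $V\subseteq G$, an irreducible component $Y$ of $V\cap(\gamma+J)$ is \emph{atypical} if
\[
\dim Y>\dim V-\codim J .
\]
The Mordell--Lang problem concerns $J=0$. We let $J$ vary over all algebraic subgroups. We also allow groups $\Gamma$ of finite rank, but then a restriction is necessary.

\begin{example}
Let $E/\Q$ be an elliptic curve of positive rank, with Weierstrass coordinate $x$. The graph of $x$ in $\Ga\times E$ contains infinitely many points of $\Q\times E(\Q)$ (cf.\ \cite[\S1]{GHSZ}).
\end{example}

\begin{example}
It is not enough to restrict $\Gamma\cap\Ga$. With $E$ as above, choose an injective homomorphism $j\colon\Q\to E(\Qbar)$ and put $\Gamma=\{(r,j(r),P):r\in\Q,\ P\in E(\Q)\}$. Then $\Gamma\cap\Ga=0$. Let $V\subseteq\Ga\times E^2$ be the curve traced by $(x(P),P',P)$ as $(P',P)$ runs over a curve of genus at least $2$. It lies in no proper coset, but has infinitely many points in $\Gamma+(0\times E\times0)$.
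\end{example}

We call $\Gamma\le G(\Qbar)$ \emph{admissible} if it has finite rank and there is a finitely generated ring $R\subset\Qbar$ such that $(\Gamma+J)\cap\Ga\subseteq R$ for every complete algebraic subgroup $J$. Every finitely generated group is admissible (see Section~\ref{sec:bounded}). So is $R\times\Lambda\le\Ga\times A$ for any $\Lambda$ of finite rank.

For abelian varieties, the Zilber--Pink conjecture was proved for curves by Habegger and Pila \cite{HP}, and in general in a recent preprint of OpenAI. We use it in the following form.

\begin{theorem}[{\cite[Theorem 1.2]{OAI}}]\label{thm:abelian}
Let $W$ be an irreducible subvariety of an abelian variety, contained in no proper algebraic subgroup. Then the points of $W$ lying in algebraic subgroups of codimension greater than $\dim W$ are not Zariski dense in $W$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
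Let $G$ be an additive extension of an abelian variety, let $\Gamma\le G(\Qbar)$ be admissible, and let $V\subseteq G$ be an irreducible subvariety. Then there are finitely many proper $\Gamma$-cosets whose union contains every atypical component of the intersection of $V$ with every $\Gamma$-coset.
\end{theorem}

For instance, let $W\subseteq A$ be irreducible of dimension $d$ and in no proper coset, let $f$ be a nonconstant rational function on $W$, and let $\Lambda\le A(\Qbar)$ have finite rank. The $\Lambda$-cosets of codimension exactly $d$ may well meet $W$ in a dense set. By Theorem~\ref{thm:main}, the points of this set at which $f$ takes an integer value are never dense.

Theorem~\ref{thm:main} contains Theorem~\ref{thm:abelian} as the case $V=\Ga\times W$, $\Gamma=0$. The next two results are proved without Theorem~\ref{thm:abelian}.

\begin{theorem}\label{thm:bounded}
Let $G$, $\Gamma$, $V$ be as in Theorem~\ref{thm:main}, and let $N\ge1$. The points of $V$ of degree at most $N$ which lie in $\Gamma$-cosets of codimension greater than $\dim V$ are contained in finitely many proper $\Gamma$-cosets.
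\end{theorem}

Degrees are taken over a fixed number field of definition. The case $J=0$ already gives the conclusion of \cite[Theorem 1.4]{GHSZ}, with no conjecture and no splitting hypothesis.

\begin{corollary}\label{cor:ML}
If $G$ is an additive extension, $\Gamma\le G(\Qbar)$ is finitely generated and $V\subseteq G$ is a subvariety, then $V\cap\Gamma$ is a finite union of cosets of subgroups of $\Gamma$.
\end{corollary}

Section~\ref{sec:height} bounds the number of approximate linear relations among points whose heights grow at different rates. The point is that a good $v$-adic approximation to a subvariety counts as one more relation, and that relations extend to the additive direction when the height at infinity is small. The method is that of Vojta \cite{Voj} and Faltings \cite{Fal91}, with varying factors as in \cite{Rem05,Dil}. The use of real homomorphisms with Ax's theorem goes back to R\'emond \cite{Rem09} and Habegger \cite{Hab}. The decomposition into height scales, the limiting projector and the rescaling of factors in Ax's theorem appear in \cite[\S\S2--3]{OAI}. Section~\ref{sec:bounded} deduces Theorem~\ref{thm:bounded}. In Section~\ref{sec:main} we reduce to points of bounded degree, using a predimension in the style of Hrushovski and Zilber and, as in \cite{Hin}, Serre's theorem on homotheties.

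\section{Proof of a bound for approximate relations}\label{sec:height}

\subsection*{Notation}
An additive extension $G$ is the complement of a section $D$ in a ${\mathbb P}^1$-bundle $\overline G$ over $A$. The normal bundle of $D$ is trivial. Hence $D$ is nef, and $D+\pi^*L$ is ample whenever $L$ is. The height $h_D$ is bounded below on $G$, and
\begin{equation}\label{eq:sub}
h_D(x-y)\le c\,(h_D(x)+h_D(y))+O(1),
\end{equation}
because on a resolution of the difference map the pullback of $D$ is supported over the boundary of $G\times G$. If $G$ is an abelian variety we put $\overline G=G$, $D=0$, $\pi=\mathrm{id}$. We write $h$ for an ample height and $\hat h$ for an ample N\'eron--Tate height, and we give $A(\Qbar)\otimes\R$ the norm $\hat h^{1/2}$. Elements of $\Hom(A,B)\otimes\R$ act as bounded operators on these spaces. They also act on complex Lie algebras, where their rank is computed.

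Fix a nonprincipal ultrafilter on a countable set of indices $n$. Limits, the words ``almost all'' and the symbols $O$, $o$, $\asymp$ refer to it. Let $\Omega$ be the corresponding ultrapower of $\Qbar$. A point $Q$ over $\Omega$ is a sequence $(Q_n)$ of algebraic points; it is \emph{constant} if it is defined over $\Qbar$. For a field $\Qbar\subseteq F\subseteq\Omega$, let $\td(Q/F)$ be the transcendence degree of $F(Q)/F$, and put $\td(Q)=\td(Q/\Qbar)$. The \emph{locus} of $Q$ over $F$ is the smallest $F$-subvariety containing it. By spreading out, a variety over $\Omega$, together with finitely many sections and maps, has $n$-th terms over $\Qbar$. For almost all $n$ these inherit integrality, dimension, intersection numbers and any given identities.

Let $\Omega^\circ\subset\Omega$ consist of the sequences of bounded degree. A \emph{scale} is a sequence $H$ of powers of $4$ tending to infinity. The elements of $\Omega^\circ$ of height $O(H)$ form an algebraically closed field. Those of height $o(H)$ form an algebraically closed subfield $\Omega_H$. Let $v$ be an absolute value on $\Qbar$ extending a standard one on $\Q$. By Liouville's inequality,
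\[
\val_{v,H}(z)=-\lim\frac{\log|z_n|_v}{H_n}
\]
is a real valuation on the first field, trivial on $\Omega_H$. A point $Q$ over $\Omega^\circ$ of height $O(H)$ is \emph{$v$-close} (at scale $H$) if this valuation is nontrivial on $\Omega_H(Q)$. We say that $Q\in G(\Omega^\circ)$ has \emph{exact scale} $H$ if $h_D(Q)=o(H)$ and $\hat h(\varphi\pi Q)\asymp H$ for every nonzero homomorphism $\varphi$ from $A$ to an abelian variety.

We use three standard results.

\smallskip\noindent
\emph{Faltings' product theorem} (\cite[\S1]{Eve}; see also \cite[Th\'eor\`eme 5.6]{Rem05}). Given $\epsilon>0$ and blocks of variables $t_1,\dots,t_s$ with $s\ge2$, there is $C$ with the following property. Let $\Phi\neq0$ be a polynomial over a number field $K$, of degree at most $r_i$ in $t_i$, where $r_i/r_{i+1}\ge C$. Suppose that $\partial^\alpha\Phi(\tau)=0$ whenever $\sum|\alpha_i|/r_i\le\epsilon$. Then for some $i$ there is a polynomial $U(t_i)\ne0$ of degree at most $C$, over an extension of $K$ of degree at most $C$, with $U(\tau_i)=0$ and $r_ih(U)\le C(h(\Phi)+\sum r_j)$. (One obtains $U$ from the Chow form of a proper factor of the product variety.)

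\smallskip\noindent
\emph{Ax's theorem} \cite[Theorem 1]{Ax}. Let $X$ be a subvariety of a connected commutative complex algebraic group, and $\fk$ a subspace of the Lie algebra. An irreducible analytic germ at $x$ which lies in $X$ and in the germ $x+\exp\fk$, and has dimension greater than $\dim X-\codim\fk$, lies in a coset of a proper algebraic subgroup.

\smallskip\noindent
\emph{Siu's inequality} \cite[2.2.15, 2.2.33]{Laz}. Nef classes $M_1,M_2$ on an integral projective variety of dimension $u$ satisfy $\vol(M_1-M_2)\ge M_1^u-uM_1^{u-1}M_2$.

\subsection*{The bound}
A \emph{configuration} consists of the following data for $1\le i\le s$:
\begin{itemize}
\item a group $G_i$, which is a nonzero abelian variety or a non-split additive extension, with abelian quotient $A_i$ and boundary $D_i$;
\item a point $Q_i\in G_i(\Omega^\circ)$ of exact scale $H_i$, where $H_i=o(H_{i+1})$ for $i<s$.
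\end{itemize}
Put $\cG=\prod G_i$, $\cA=\prod A_i$ and $Q=(Q_i)$. Let $X_i\subseteq\overline G_i$ be the locus of $Q_i$ over $\Omega_{H_i}$, and $d_i\ge1$ its dimension. Put $X=\prod X_i$ and $u=\sum d_i$. The sequence
\[
\widetilde P=\bigl(\pi Q_i/\sqrt{H_i}\bigr)_i
\]
is bounded in $\cA(\Qbar)\otimes\R$. A real homomorphism $\psi$ from $\cA$ to an abelian variety is an \emph{approximate relation} if $\psi\widetilde P\to0$. If $\chi$ is a homomorphism from $\cG$ to a product of additive extensions, let $\bar\chi$ be the induced map of abelian quotients, and put
\[
\fk(\psi,\chi)=\ker d(\psi\pi)\cap\ker d\chi\subseteq\Lie\cG_\CC .
\]
We fix an embedding $\Omega\to\CC$, and identify the tangent spaces $T_x$ of $X_\CC\cap\cG_\CC$ with subspaces of $\Lie\cG_\CC$.

\begin{proposition}\label{prop:relations}
Consider a configuration with $s\ge2$, and an approximate relation $\psi$.
\begin{enumerate}
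\item[(a)] If $\bar\chi$ is an approximate relation, then $T_x+\fk(\psi,\chi)=\Lie\cG_\CC$ for general $x$. In particular $\codim\fk(\psi,\chi)\le u$.
\item[(b)] If $q$ of the points $Q_i$ are $v$-close for the same $v$, then $\rank\psi+q\le u$.
\end{enumerate}
\end{proposition}

The arithmetic is contained in the next lemma. Fix an abelian variety $B$, a very ample symmetric line bundle $L$ on $B$, and a set $I$ of $q\ge0$ indices $i$ for which $Q_i$ is $v$-close.

\begin{lemma}\label{lem:height}
Let $s\ge2$, let $\psi\in\Hom(\cA,B)\otimes\R$, and let $E_i,E_i'$ be nef $\Q$-line bundles on $\overline G_i$. Put $M_1=(\psi\pi)^*L+\sum E_i$, $M_2=\sum E_i'$ and
\[
\mu=(M_1^u-uM_1^{u-1}M_2)\cdot X,\qquad
\fh=\lim\Bigl(\hat h_L(\psi\widetilde P)+\sum_i\frac{h_{E_i-E_i'}(Q_i)}{H_i}\Bigr).
\]
If $\mu>0$, then $\fh\ge0$. If moreover $q>0$, then $\fh\ge c\mu^{1/q}$. Here $c>0$ is uniform, meaning that it can be kept fixed while $\psi$ and the numerical classes of $E_i,E_i'$ vary in a bounded set.
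\end{lemma}

\begin{proof}
By continuity we may assume that $\psi=(\psi_i)$ is rational. Put $H=H_s$, $a_i=b_i^2=H/H_i$ and $\Pi=\prod a_i^{d_i}$. Each $b_i$ is a power of $2$, and $a_i\cdot o(H_i)=o(H)$; in particular $a_i=o(H)$. Let
\[
\theta=\Bigl(\sum b_i\psi_i\pi\Bigr)^*L+\sum a_i(E_i-E_i').
\]
Consider the automorphism of the ring $\bigotimes H^*(\overline G_i(\CC),\R)$ that multiplies $H^p(\overline G_i)$ by $b_i^p$. It takes $M_1,M_2$ to nef classes with difference $\theta$, and it multiplies integrals over $X$ by $\Pi$. By Siu's inequality,
\begin{equation}\label{eq:vol}
\vol(\theta|_X)\ge\mu\Pi\quad\text{for almost all }n.
\end{equation}

\emph{Step 1: coordinates.} Choose very ample bundles $N_i$ on $\overline G_i$ such that $N_i'=N_i-E_i+E_i'-2^s(\psi_i\pi)^*L$ is ample throughout the given bounded set. Choose sections $\sigma_{i,0},\dots,\sigma_{i,d_i+1}$ of $N_i$ over $\Omega_{H_i}$ such that the first $d_i+1$ have no common zero on $X_i$, and such that
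\[
t_{i,j}=\sigma_{i,j}/\sigma_{i,0}\quad(1\le j\le d_i),\qquad y_i=\sigma_{i,d_i+1}/\sigma_{i,0}
\]
generate the function field of $X_i$. For $i\in I$ the centre of $\val_{v,H_i}$ is a proper subvariety of $X_i$. Taking $N_i$ sufficiently ample, we arrange that $\sigma_{i,1}$ vanishes on this centre and $\sigma_{i,0}$ does not. Then there is a uniform $\kappa>0$ with
\begin{equation}\label{eq:close}
|t_{i,1}(Q)|_v\le \exp(-\kappa H_i)\qquad(i\in I).
\end{equation}
Write $z_i=(t_i,y_i)$, so that $h(1:z_i(Q))\le h_{N_i}(Q_i)+o(H_i)$. The minimal equation $f_i(t_i,y_i)=0$ is monic in $y_i$, and its degree $e_i$ in $y_i$ is also its total degree. Since $Q_i$ is generic on $X_i$, the discriminant of $f_i$ does not vanish at $t_i(Q)$, and $t-t(Q)$ is a system of local coordinates on $X$ at $Q$.

From now on we work with $n$-th terms, over a number field $K_n$ of bounded degree containing all the data. The integer $k$ is sufficiently large and divisible in terms of $n$. The estimates $O(\cdot)$ and $o(\cdot)$ need not be uniform.

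\emph{Step 2: generators.} Put $\cN=\sum a_iN_i$. The parallelogram law gives
\[
\cN-\theta=\sum_{\varepsilon\in\{\pm1\}^s,\ \varepsilon\ne(1,\dots,1)}\Bigl(\sum\varepsilon_ib_i\psi_i\pi\Bigr)^*L+\sum a_iN_i' .
\]
A fixed multiple of each term of the first sum is generated by the pullbacks of a basis of $H^0(B,L)$. A fixed multiple of $N_i'$ is generated by $\dim G_i+1$ fixed sections. Products of powers of these sections give generators $g_0,\dots,g_r$ of $k(\cN-\theta)$, with $r$ uniform, and
\begin{equation}\label{eq:g}
h(g_0(Q):\dots:g_r(Q))=k\sum a_ih_{N_i}(Q_i)-kH\fh+o(kH).
\end{equation}

On $X$ the map $(g_0:\dots:g_r)$ is represented by polynomials $W_0,\dots,W_r$ of degree $O(ka_i)$ in $z_i$ and of joint height $o(kH)$. Indeed, the map $X_i\to A_i$ and the ratios of the fixed sections are given by fixed polynomials over $\Omega_{H_i}$. In a projectively normal symmetric embedding of $A_i$, iterating the quartic duplication formulas represents $[b_i]$ by forms of degree $a_i$ and height $O(a_i)$. Each of the remaining fixed homomorphisms $\cA\to B$ is given by fixed multihomogeneous forms on finitely many open sets. To estimate compositions, use the submultiplicative norms $\|\cdot\|_w$ given by the sum of the absolute values of the coefficients at infinite places $w$, and by their maximum at finite places.

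\emph{Step 3: the auxiliary polynomials.} Let $\cP$ be the space of polynomials of degree at most $ka_i+e_i$ in $z_i$ and less than $e_i$ in $y_i$, for every $i$. It embeds in the function field of $X$, and $\dim\cP\le Ck^u\Pi$ with $C$ uniform. For $\sigma\in H^0(X,k\cN)$ we have
\[
\sigma\prod_i\sigma_{i,0}^{-ka_i}\,\frac{\partial f_i}{\partial y_i}\in\cP .
\]
By the K\"unneth formula it suffices to check this on $X_i$. There the section ring is integral over $\Qbar[\sigma_{i,0},\dots,\sigma_{i,d_i}]$, so the derivative of the minimal polynomial of $\sigma_{i,d_i+1}$ multiplies it into $\Qbar[\sigma_{i,0},\dots,\sigma_{i,d_i+1}]$.

Impose on $F=(F_0,\dots,F_r)\in\cP^{r+1}$ the linear conditions
\begin{enumerate}
\item[(i)] $F_jW_l\equiv F_lW_j$ modulo $(f_1,\dots,f_s)$ for all $j,l$;
\item[(ii)] if $q>0$, each monomial of each $F_j$ has degree at least $\delta ka_i$ in $t_{i,1}$ for some $i\in I$.
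\end{enumerate}
Each $\sigma\in H^0(X,k\theta)$ gives a solution of (i), by way of $(\sigma g_j)_j$. By \eqref{eq:vol}, these solutions form a space of dimension at least $\mu k^u\Pi/(2\,u!)$. Condition (ii) consists of at most $C'\delta^qk^u\Pi$ equations, with $C'$ uniform. Take $\delta=c_1\mu^{1/q}$ with $c_1>0$ small and uniform. The dimension of the solution space is then a positive proportion of the number of unknowns, independent of $n$ and $k$.

Reducing $y_i^l$ modulo $f_i$ gives a polynomial of norm at most $\|f_i\|_w^l$. Hence the equations have height $o(kH)$. Siegel's lemma \cite[\S2.9]{BG} gives a solution $F\ne0$ over $K_n$ with $h(F)=o(kH)$. The discriminant of $K_n$ and $\log\dim\cP$ are negligible here because $k$ is large.

\emph{Step 4: the index.} We may assume $g_0(Q)\ne0$. Then $F_j=F_0g_j/g_0$ on $X$, so $F_0\ne0$. Among the monomials $(t-t(Q))^\alpha$ in the Taylor series of $F_0$ on $X$ at $Q$, choose one minimizing $\iota=\sum|\alpha_i|/(ka_i)$. We claim that $\iota\to0$.

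Put $e=\prod e_i$ and let $\Phi\in K_n[t]$ be the norm of $F_0$. It is nonzero and has degree at most $r_i=2eka_i$ in $t_i$. As the determinant of multiplication by $F_0$, it has height $o(kH)$. All branches of the $y_i$ are power series at $t(Q)$, so the Taylor series of $\Phi$ is a multiple of that of $F_0$. Also $r_i/r_{i+1}\to\infty$. If $\lim\iota>0$, the product theorem gives a nonzero polynomial vanishing at some $t_i(Q)$. It has bounded degree, coefficients of bounded degree, and height $o(H/a_i)=o(H_i)$. This is impossible, since the coordinates of $t_i(Q)$ are algebraically independent over $\Omega_{H_i}$.

\emph{Step 5: Cauchy's inequality.} Let $\beta_j$ be the coefficient of $(t-t(Q))^\alpha$ in $F_j$. By minimality of $\iota$ we have $\beta_j=\beta_0(g_j/g_0)(Q)$, so \eqref{eq:g} computes $h(\beta_0:\dots:\beta_r)$.

Put $\epsilon_w=4$ at the infinite places of $K_n$ and $\epsilon_w=1$ at the finite ones. Let $f_i^*$ be $f_i$ expanded at $z_i(Q)$ and divided by $(\partial f_i/\partial y_i)(Q)$, and put $\rho_{i,w}=(\epsilon_w\|f_i^*\|_w)^{-2}\le1$. On the open polydisc of radius $\rho_{i,w}$ about $t_i(Q)$, the branch $y_i$ is analytic and $|y_i-y_i(Q)|_w\le1$. This follows from Rouch\'e's theorem at infinite places, and from the formal implicit function theorem, after rescaling, at finite places. The weighted sum of $-\log\rho_{i,w}$ over all places is $O(H_i)$. Cauchy's inequality gives
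\begin{equation}\label{eq:cauchy}
|\beta_j|_w\le\|F_j\|_w\prod_i\bigl(\epsilon_w\max(1,|z_i(Q)|_w)\bigr)^{ka_i+e_i}\rho_{i,w}^{-|\alpha_i|}.
\end{equation}
Since $|\alpha_i|H_i\le\iota kH=o(kH)$, summing over $w$ yields
\[
h(\beta_0:\dots:\beta_r)\le k\sum a_ih_{N_i}(Q_i)+o(kH).
\]
With \eqref{eq:g} this proves $\fh\ge0$.

Suppose $q>0$. Consider the places $w$ that agree with $v$ on the field generated by the $t_{i,1}(Q)$, $i\in I$. That field has uniformly bounded degree, so these places have total weight at least a uniform $\kappa'>0$. At these places multiply $\rho_{i,w}$ by $\exp(-\kappa H_i)$, which again costs $o(kH)$. By \eqref{eq:close}, on the smaller polydisc we have $|t_{i,1}|_w\le\epsilon_w\exp(-\kappa H_i)$ for $i\in I$. By (ii), the right side of \eqref{eq:cauchy} can then be multiplied by $\exp(-\kappa\delta kH)$. Hence $\fh\ge\kappa\kappa'\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relations}]
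Let $N$ be a sum of ample bundles on the factors $\overline G_i$. Below, $\epsilon\in(0,1]$ is rational and the constants $C_j$ are positive integers independent of it.

(a) Write $\fk=\fk(\psi,\chi)$. Adjoining $\bar\chi$ to $\psi$ does not change $\fk$, and we do so. Suppose that the assertion fails. Let $X^\circ\subseteq X_\CC\cap\cG_\CC$ be the open set of smooth points where $\dim(T_x\cap\fk)$ is minimal. This minimum exceeds $u-\codim\fk$.

The group $(\CC^*)^s$ acts on $\Lie\cG_\CC$ by scaling the factors. It preserves each $T_x$, because $X$ is a product. For $x\in X^\circ$ and $\lambda\in(\CC^*)^s$, the constant rank theorem shows that $X_\CC\cap(x+\exp\lambda\fk)$ is a smooth germ with tangent space $\lambda(T_x\cap\fk)$. By Ax's theorem it lies in a coset of a proper algebraic subgroup. This subgroup does not surject onto $\cA$: otherwise $\cG_\CC$ would have $\Ga$ as a quotient, and some $G_i$ would split. Hence
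\[
d\pi\bigl(\lambda(T_x\cap\fk)\bigr)\subseteq\Lie C
\]
for a proper abelian subvariety $C\subset\cA$. For each of the countably many $C$, this is a Zariski closed condition on $(x,\lambda)$. So one $C$ serves for all $(x,\lambda)$. Choose $i$ such that $\varphi\colon A_i\to\cA/C$ is nonzero. Varying $\lambda$, we see that the differential of $\cG\to A_i\to\cA/C$ kills $T_x\cap\fk$. Let $L'$ be the pullback by this map of an ample symmetric bundle.

Put $M=(\psi\pi)^*L+\sum D_i$. Pass to a resolution of $X_\CC$ on which $\chi$ extends to a morphism to the compactified target. Let $M'$ be the sum of $(\psi\pi)^*L$ and the pullback of an ample class by $\chi$. Then $M'$ is represented by a smooth semipositive form whose kernel at a general point is $T_x\cap\fk$. Let $\nu$ be its generic rank. The invariant form representing $L'$ vanishes on this kernel. Hence
\[
(M')^\nu N^{u-\nu}>0,\qquad (M')^jL'N^{u-1-j}=0\quad(\nu\le j<u).
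\]
It follows that $(M'+\epsilon N)^{u-1}L'\le C_1(M'+\epsilon N)^u$. By Siu's inequality, on letting $\epsilon\to0$, the class $2uC_1M'-L'$ is pseudo-effective. The pullback by $\chi$ of the boundary of the target is supported over $\sum D_i$, and $\bar\chi$ is a component of $\psi$. So $C_2M-M'$ is pseudo-effective, and therefore so is $C_3M-L'$. Since $M$ is nef,
\[
(M+\epsilon N)^{u-1}L'\le C_3(M+\epsilon N)^u .
\]
Apply Lemma~\ref{lem:height} with $I=\emptyset$, $M_1=M+\epsilon N$ and $M_2=L'/(2uC_3)$. The class $M$ contributes $0$ to $\fh$. Letting $\epsilon\to0$ gives $\hat h(\varphi\pi Q_i)=o(H_i)$. This contradicts the exactness of the scale.

(b) Put $\rho=\rank\psi$. By (a) with $\chi=0$, the invariant form representing $(\psi\pi)^*L$ has generic rank $\rho$ on $X_\CC$. This settles the case $q=0$. If $q>0$, take $M_1=(\psi\pi)^*L+\epsilon N$ and $M_2=0$ in Lemma~\ref{lem:height}. Then $\mu\gg\epsilon^{u-\rho}$ and $\fh\ll\epsilon$. Thus $\epsilon^{(u-\rho)/q}\ll\epsilon$ as $\epsilon\to0$, and so $q\le u-\rho$.
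\end{proof}

Call $\psi$ \emph{convergent} if $\psi\widetilde P$ has a limit, not necessarily zero.

\begin{corollary}\label{cor:copies}
Consider a configuration with $s\ge1$, and suppose that $\psi$ and $\bar\chi$ are convergent. Then $\codim\fk(\psi,\chi)\le u$. If $\rank\psi=u$, then no $Q_i$ is $v$-close for any $v$.
\end{corollary}

\begin{proof}
Let $m\ge2$. Use the indices $(n_1,\dots,n_m)$, with the ultrafilter defined by the iterated limit $\lim_{n_1}\cdots\lim_{n_m}$. The points $Q_{i,n_l}$ with scales $H_{i,n_l}$, ordered lexicographically by $(l,i)$, form a configuration. Its loci have total dimension at most $mu$, and every copy of a $v$-close point is $v$-close. The map $(\psi x_l-\psi x_{l+1})_{l<m}$ is an approximate relation, and likewise for $\bar\chi$. Part (a) of the proposition gives $(m-1)\codim\fk(\psi,\chi)\le mu$. If some $Q_i$ is $v$-close, part (b) gives $(m-1)\rank\psi+m\le mu$. Now let $m\to\infty$.
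\end{proof}

\section{Proofs of Theorem~\ref{thm:bounded} and Corollary~\ref{cor:ML}}\label{sec:bounded}

\noindent
An additive extension is \emph{pure} if it contains no nonzero abelian variety; $\Ga$ itself is an example. Equivalently, it splits over no nonzero abelian subvariety of its abelian quotient. This property survives extension of the ground field. So a pure extension contains no complete subvariety of positive dimension over any field. A set of its points over a number field $K$ is \emph{integral} if it is $S$-integral with respect to the boundary, for some finite set $S$ of places of $K$.

A point $P\in A(\Omega)$ is \emph{transverse} if no nonzero homomorphism from $A$ to an abelian variety sends it to a constant. It \emph{satisfies $\rho$ relations} if $P_n\in\Lambda+B_n$ for a fixed group $\Lambda\le A(\Qbar)$ of finite rank and abelian subvarieties $B_n$ of codimension $\rho$.

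\begin{proposition}\label{prop:integral}
Let $P\in A(\Omega^\circ)$ be transverse and satisfy $\rho$ relations. Then $\rho\le\td(P)$. Suppose that equality holds. Let $G'$ be a pure extension of an abelian variety $A'$, and let $\xi$ be a sequence in an integral subset of $G'(K)$. If $\xi$ is algebraic over $\Qbar(P)$, then $\xi$ is constant.
\end{proposition}

\begin{proof}
We may assume $A\ne0$. By Northcott's theorem $\hat h(P)\asymp H$ for a scale $H$. There is a smallest abelian subvariety $C$ modulo which $P$ has height $o(H)$, because $A/(C_1\cap C_2)^0\to A/C_1\times A/C_2$ is finite. It is nonzero. Complete the quotient map to an isogeny $A\to A/C\times C$. By minimality of $C$, the second component of $P$ has exact scale $H$. Repeating this on $A/C$, we may assume that $A=\prod A_i$ and that $P=(P_1,\dots,P_s)$ is a configuration with scales $H_i$.

Choose $\beta_n\in\End(A)$ whose kernel has identity component $B_n$, and put $\beta_n'=\beta_n\circ\mathrm{diag}(\sqrt{H_{i,n}})$. Fix a polarization, and let $\psi_n$ be the orthogonal projector of $\Lie A_\CC$ with kernel $\ker d\beta_n'$. It is a real polynomial without constant term in $(\beta_n')^\dagger\beta_n'$, where $\dagger$ is the Rosati involution. So $\psi_n$ is a real endomorphism, and $\psi_n\widetilde P_n$ is a bounded sequence in the finite-dimensional space $(\End(A)\otimes\R)\Lambda$. Thus $\psi=\lim\psi_n$ is convergent and has rank $\rho$. The points $P_1,\dots,P_{i-1}$ are defined over $\Omega_{H_i}$, so Corollary~\ref{cor:copies} gives
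\begin{equation}\label{eq:chain}
\rho\le u=\sum\td(P_i/\Omega_{H_i})\le\sum\td\bigl(P_i/\Qbar(P_1,\dots,P_{i-1})\bigr)=\td(P).
\end{equation}

Suppose that equality holds and that $\xi$ is not constant. Let $j$ be least such that $\xi$ is algebraic over $\Qbar(P_1,\dots,P_j)$. Then $h(\xi)=O(H_j)$. Moreover $\xi$ is not defined over $\Omega_{H_j}$, since otherwise the $j$-th terms of the two sums in \eqref{eq:chain} would differ.

By Corollary~\ref{cor:copies}, every $\val_{v,H_j}$ is trivial on $\Omega_{H_j}(P_j)$, hence on its algebraic closure, hence on $\Qbar(\xi)$. A local height for the boundary $D$ of $G'$ is, up to $O(1)$, a maximum of minima of finitely many functions $\log|f|_v$ with $f$ rational. So each local height of $\xi$ is $o(H_j)$, and integrality gives
\[
h_D(\xi)=o(H_j).
\]
It follows that $\hat h(\pi\xi)\asymp H_j$. If $G'=\Ga$, this is already a contradiction.

In general, let $C\subseteq A_j\times A'$ be the smallest abelian subvariety modulo which $(P_j,\pi\xi)$ has height $o(H_j)$. It surjects onto $A_j$ and has nonzero image in $A'$. Its preimage $G_j\subseteq A_j\times G'$ is therefore non-split, since $G'$ is pure. Lift the class of $(P_j,\xi)$ modulo $G_j$ to a point $Q^0$ over $\Omega_{H_j}$, and put $Q_j=(P_j,\xi)-Q^0\in G_j(\Omega^\circ)$. By \eqref{eq:sub} and the minimality of $C$, this point has exact scale $H_j$. Replacing $(A_j,P_j)$ by $(G_j,Q_j)$ gives a configuration with the same $u$.

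For this configuration, let $p\colon\cA\to A$ and $\chi\colon\cG\to G'$ be the projections. The map $\psi p$ is convergent and has rank $\rho=u$. The map $\bar\chi$ is convergent too, since $\pi\xi/\sqrt{H_j}$ is bounded in the finite-dimensional space $A'(K)\otimes\R$. Finally, $d\chi$ is injective on $\Lie\Ga$, which $d(\psi p\pi)$ kills. Hence $\codim\fk(\psi p,\chi)\ge u+1$, contradicting Corollary~\ref{cor:copies}.
\end{proof}

Now let $G$ be any additive extension of $A$. Let $A_0$ be the largest abelian subvariety of $G$, so that $G'=G/A_0$ is pure. For $\Gamma\le G(\Qbar)$, let $\Gamma'$ be the union of the images in $G'$ of the groups $\Gamma+J$ with $J$ complete. This group differs from the image of $\Gamma$ only by torsion. If $\Gamma$ is finitely generated, then so is the torsion-free group $\Gamma'\cap\Ga$, and hence $\Gamma$ is admissible.

Let $\Gamma$ be admissible. Then $\Gamma'$ has finite rank and $\Gamma'\cap\Ga\subseteq R$. So every sufficiently large number field $K$ has the following two properties.
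\begin{enumerate}
\item[(K1)] The point $\sigma\zeta-\zeta$ is torsion for all $\zeta\in\Gamma'$ and $\sigma\in\Gal(\Qbar/K)$.
\item[(K2)] The group $\Gamma'\cap G'(K)$ is integral.
\end{enumerate}
For (K2), note that by the Mordell--Weil theorem this group is generated by a subgroup of $R$ and finitely many points. It thus consists of $S$-integral points of a group scheme extending $G'$.

Call $Q\in G(\Omega)$ \emph{exceptional} if it lies in no proper $\Gamma$-coset, but $Q_n\in\gamma_n+J_n$ with $\gamma_n\in\Gamma$ and $\codim J_n>\td(Q)$.

\begin{lemma}\label{lem:reduction}
Let $Q$ be exceptional, with image $\xi$ in $G'$. There are an abelian subvariety $A_1\subseteq A$ and a transverse point $P\in A_1(\Qbar(Q))$ satisfying $\rho\ge\td(P)$ relations. If $\rho=\td(P)$, then $\xi$ is nonconstant, is algebraic over $\Qbar(P)$, and has almost all its terms in $\Gamma'$.
\end{lemma}

\begin{proof}
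Let $V$ be the locus of $Q$ over $\Qbar$, let $z\in V(\Qbar)$, and let $C$ be the connected algebraic group generated by $V-z$. For almost all $n$ we have $V\subseteq\gamma_n+J_n+C$, so $J_n+C=G$. Put $A_1=\pi(C)$ and $B_n=\pi(J_n)^0$. The point $P=\pi(Q-z)$ is transverse in $A_1$.

Since $B_n+A_1=A$, there is a projector in $\End(A)\otimes\Q$ with image $A_1$ and kernel inside $B_n$. Applying it shows that $P_n\in\Lambda+(B_n\cap A_1)^0$, where $\Lambda$ consists of the points of $A_1$ with a nonzero multiple in $\End(A)\cdot\pi(\Gamma+\Z z)$. So $P$ satisfies $\rho=\codim_AB_n$ relations. Here $\rho=\codim J_n$ if $\Ga\subseteq J_n$, and $\rho=\codim J_n-1$ otherwise. Hence $\rho\ge\td(Q)\ge\td(P)$.

If $\rho=\td(P)$, then $Q$ is algebraic over $\Qbar(P)$ and $J_n\cap\Ga=0$. So $J_n$ is complete and $\xi_n\in\Gamma'$. The image of $J_n$ in $G'$ is finite, so $C$ surjects onto $G'$, and $\xi$ is not constant.
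\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
There are countably many proper $\Gamma$-cosets. If the theorem fails, choose among the points in question a point $Q_n$ outside the first $n$ of them. Then $Q\in G(\Omega^\circ)$ is exceptional. Take $P$, $\rho$ and $\xi$ from Lemma~\ref{lem:reduction}. Proposition~\ref{prop:integral} gives $\rho=\td(P)$. By (K1), the points $\sigma\xi_n-\xi_n$ are torsion points of bounded degree. As $\pi$ is injective on torsion, they are finite in number, so one integer $e\ge1$ kills them all. Then $e\xi$ is a nonconstant sequence in $\Gamma'\cap G'(K)$, algebraic over $\Qbar(P)$. By (K2), this contradicts Proposition~\ref{prop:integral}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ML}]
It suffices to show that an irreducible $V$ in which $V\cap\Gamma$ is dense is a coset of an algebraic subgroup. After a translation by an element of $\Gamma$ we have $0\in V$. Let $C$ be the algebraic group generated by $V$. If $C$ is an abelian variety, we use \cite{Fal94}. Otherwise $C$ is an additive extension, and $V$ lies in no proper coset of $C$. The points of $\Gamma\cap C$ have bounded degree, so Theorem~\ref{thm:bounded} forces $\dim V=\dim C$.
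\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\noindent
Fix an abelian variety $A_1$, and let $\cE$ be the semisimple algebra $\End(A_1)\otimes\Q$. For a finitely generated $\cE$-module $M$ put $\ell(M)=\dim_\CC\Hom_\cE(M,\Lie A_{1,\CC})$. This is additive in exact sequences. If $M$ is generated by the coordinates of a point of $A_1^k$, then $\ell(M)$ is the dimension of the smallest algebraic subgroup containing that point.

Let $M\subseteq A_1(\Omega)\otimes\Q$ be generated by the coordinates of $Y\in A_1^k(\Omega)$. Let $F(M)$ be the algebraic closure of $\Qbar(Y)$ in $\Omega$, put $\td(M)=\td(Y)$, and let $M_n\subseteq A_1(\Qbar)\otimes\Q$ be generated by the coordinates of $Y_n$. Another choice of $Y$ gives the same $M_n$ for almost all $n$. Define
\[
\Delta(M)=\td(M)-\ell(M)+\lim\ell(M_n).
\]
A multiple of $Y$ lies in an abelian subvariety of dimension $\ell(M)$, and in no proper algebraic subgroup of it. Theorem~\ref{thm:abelian}, applied to the locus of this multiple, gives
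\begin{equation}\label{eq:ZP}
\Delta(M)\ge0 .
\end{equation}
This is our only use of that theorem. Call $M$ \emph{tight} if $\Delta(M)=0$.

Both $\td(M)$ and $\lim\ell(M_n)$ satisfy $f(M+M')+f(M\cap M')\le f(M)+f(M')$, and $\ell$ satisfies this with equality. Let $M$ and $M'$ be tight. By \eqref{eq:ZP}, $M+M'$ and $M\cap M'$ are tight and equality holds for $\td$. So $F(M)$ and $F(M')$ are algebraically independent over $F(M\cap M')$, which is therefore their intersection. Consequently the union $\cF$ of the fields $F(M)$ with $M$ tight is a field. For every point $\zeta$ over $\cF$ there is a smallest tight module $M_\zeta$ such that $\zeta$ is defined over $F(M_\zeta)$.

Let $G'$ be a pure extension of $A'$. Let $K$ be a number field over which this extension, $A_1$ and $\End(A_1)$ are defined. The group $\mathfrak G$ of sequences in $\Gal(\Qbar/K)$ acts on $\Omega$ and preserves $\Delta$. Hence it preserves $\cF$, and $M_{\sigma\zeta}=\sigma M_\zeta$ for $\zeta\in G'(\cF)$.

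\begin{lemma}\label{lem:torsion}
If all terms of $\tau\in G'(\cF)$ are torsion points, then $\tau$ is constant.
\end{lemma}

\begin{proof}
Otherwise the order of $\tau_n$ tends to infinity. By a theorem of Serre \cite[Th\'eor\`eme 3]{Win}, there is $c\ge1$ such that, for every $a\in\widehat\Z^*$, some element of $\Gal(\Qbar/K)$ acts as $a^c$ on the torsion of $A'$. It then acts in the same way on the torsion of $G'$.

There is $N\ge1$ such that every element of $N\widehat\Z$ has the form $\sum_{l=1}^{2c}(a_l^c-1)$ with $a_l\in\widehat\Z^*$. Indeed, for $p>c+1$ there are at least $\max(2,(p-1)/c)$ nonzero $c$-th powers modulo $p$, so the Cauchy--Davenport theorem and Hensel's lemma give all of $\Z_p$. For the remaining $p$, the values $a^c-1$ cover a neighbourhood of $0$.

Let $\cT$ be the ultraproduct of the groups $\langle N\tau_n\rangle$. It is uncountable, as is any ultraproduct of finite sets whose sizes tend to infinity. Each $\zeta\in\cT$ is a sum of $2c$ points $\sigma\tau-\tau$ with $\sigma\in\mathfrak G$. So $\cT\subseteq G'(\cF)$, and there is $r$ with $\td(M_\zeta)\le r$ for all $\zeta\in\cT$.

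Choose a tight $M^0$ and an uncountable $\cT_0\subseteq\cT$ on which $\td(M^0+M_\zeta)-\td(M^0)$ is constant, with this constant as small as possible. By minimality, passing to a larger tight module lowers this difference for only countably many $\zeta\in\cT_0$. The field $F_0=F(M^0)$ is also countable. We can therefore choose inductively $\zeta_1,\dots,\zeta_{r+1}\in\cT_0$, none defined over $F_0$, such that the fields $F_i=F(M^0+M_{\zeta_i})$ are algebraically independent over $F_0$.

Put $\zeta=\sum\zeta_i$. As $M_\zeta\subseteq\sum M_{\zeta_i}$, it is generated by a point $Y=\sum Y^i$ with $Y^i\in A_1^k(F_i)$. Let $W_i$ be the locus of $Y^i$ over $F_0$. The locus of $Y$ is $W_1+\dots+W_{r+1}$, and it has dimension at most $r$. So for some $i$, adding $W_i$ to $W_1+\dots+W_{i-1}$ does not raise the dimension, and hence only translates that variety. It follows that
\begin{equation}\label{eq:omit}
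\td\Bigl(\sum_{j\ne i}Y^j\Big/F_0\Bigr)=\td(Y/F_0).
\end{equation}

Since $G'$ is pure, the locus of $\zeta_i$ in $G'$ over $F_0$ is not complete. So some $F_0$-valued place of $F_i/F_0$ sends $\zeta_i$ to the boundary. By algebraic independence, it extends to a valuation of $\Omega$ that is trivial on the compositum of the $F_j$ with $j\ne i$. The reduction of $Y$ is the sum of $\sum_{j\ne i}Y^j$ and an $F_0$-point. By \eqref{eq:omit}, the residue field of $F_0(Y)$ has the same transcendence degree over $F_0$ as $F_0(Y)$ itself. The valuation is therefore trivial on $F_0(Y)$, and on its algebraic closure. Thus $\zeta$ and all $\zeta_j$ with $j\ne i$ are points of $G'$ over the valuation ring. Then so is $\zeta_i$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:none}
If $G$ is an additive extension and $\Gamma$ is admissible, there is no exceptional point in $G(\Omega)$.
\end{proposition}

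\begin{proof}
Suppose there is one, and take $A_1$, $P$, $\rho$, $\xi$ from Lemma~\ref{lem:reduction}. Let $\Lambda$ be the group occurring in the relations of $P$, and put $M^*=\cE P+\cE\Lambda$. Transversality gives $\ell(M^*)=\ell(\cE\Lambda)+\dim A_1$, while $\ell(M^*_n)\le\ell(\cE\Lambda)+\dim A_1-\rho$. So $\Delta(M^*)\le\td(P)-\rho\le0$. By \eqref{eq:ZP}, $M^*$ is tight and $\rho=\td(P)$. Hence $\xi$ is a nonconstant point of $G'(\cF)$ with terms in $\Gamma'$.

Enlarge $K$ so that (K1) and (K2) hold. Choose $\sigma_n\in\Gal(\Qbar/K)$ maximizing the order of $\sigma_n\xi_n-\xi_n$. By Lemma~\ref{lem:torsion} these orders are bounded. Replacing $\xi$ by a fixed positive multiple, we may thus assume that $\xi_n\in\Gamma'\cap G'(K)$.

Now $M=M_\xi$ is stable under $\mathfrak G$. Only countably many points of $A_1(\Omega)$ have their class in $M$, so each of them has a countable $\mathfrak G$-orbit. That orbit is the ultraproduct of the Galois orbits of the terms. Hence all these points have bounded degree.

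Write $M=M^c\oplus M'$, where $M^c$ consists of the classes of constants in $M$. Generate $M'$ by a point $Y\in B(\Omega^\circ)$, where $B\subseteq A_1^k$ is an abelian subvariety of dimension $\ell(M')$. Since $M'\cap M^c=0$, the point $Y$ is transverse in $B$. Choose $\cE$-linear retractions $r_n\colon M_n\to M^c$. The point $r_nY_n\in(M^c)^k$ satisfies the linear equations defining $B$, and the coordinates of $Y_n-r_nY_n$ generate $\ker r_n$. So, modulo a fixed subgroup of $B(\Qbar)$ of finite rank, $Y_n$ lies in an abelian subvariety of $B$ of dimension $\ell(M_n)-\ell(M^c)$. For almost all $n$, its codimension is
\[
\ell(M)-\ell(M_n)=\td(M)=\td(Y),
\]
because $M$ is tight. Thus $Y$ satisfies $\td(Y)$ relations, and $\xi$ is algebraic over $\Qbar(Y)$. By (K2) and Proposition~\ref{prop:integral}, $\xi$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
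Suppose that the theorem fails. Enumerate the proper $\Gamma$-cosets, and choose an atypical component $Y_n$ of some $V\cap(\gamma_n+J_n)$ that is not contained in the union of the first $n$. After passing to a subsequence, the $Y_n$ have a common dimension $e$, and there are regular functions $f_1,\dots,f_e$ on a fixed affine open subset of $G$ meeting every $Y_n$ which are algebraically independent on each $Y_n$.

Let $E$ be an elliptic curve that is not an isogeny factor of $G/\Ga$, with Weierstrass coordinate $x$. Torsion points are dense in $E^e$. So we can find $Q_n\in Y_n$ outside the first $n$ proper $\Gamma$-cosets, and a torsion point $\tau_n\in E^e$ outside the first $n$ proper algebraic subgroups, with $f_i(Q_n)=x(\tau_{n,i})$ for all $i$.

The group $\Gamma\times0$ is admissible in the additive extension $G\times E^e$. By Goursat's lemma every connected algebraic subgroup of $G\times E^e$ is a product, so $(Q,\tau)$ lies in no proper $(\Gamma\times0)$-coset. We have $\td(Q,\tau)=\td(Q)\le\dim V$. On the other hand, $(Q_n,\tau_n)$ lies in $(\gamma_n+J_n)\times\langle\tau_n\rangle$, whose codimension is $\codim J_n+e>\dim V$. So $(Q,\tau)$ is exceptional, contrary to Proposition~\ref{prop:none}.
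\end{proof}

\begin{remark}
The proof is ineffective, and we have not treated ground fields larger than $\Qbar$. Nor do we prove the case of the Bombieri--Lang conjecture assumed in \cite{GHSZ}. That case concerns the inadmissible groups $K\times A(K)$, for which the estimate $h_D(\xi)=o(H_j)$ in Proposition~\ref{prop:integral} is not available.
\end{remark}

\end{document}
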